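\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand\param[5]{{(#1,#2)^{#3,#4}_{#5}}}

\title{Multispreads of arbitrary pseudodimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multispreads are weighted coverings of $\FF_q^m$ by subspaces of dimension at most~$t$. They are equivalent to $\FF_q$-linear one-weight codes over $\FF_{q^t}$. Their parameters have been characterized in several cases with $t\le4$. We characterize them for every $q$, every $t$, and every $m\ge4t$, and also for $t=3$, every $q$, and every $m\ge6$. For $m\ge 2t-2$, we show that every covering multiplicity $\mu\ge q$ occurs, with the possible exception of $\mu=2q-1$ when $q\ge3$ and $2t+2\le m\le 3t-4$. The bound $2t-2$ is sharp. In particular, the weights of additive one-weight codes are determined over all fields of order $p^3$ and~$p^4$. We also answer a question of Krotov and Mogilnykh on $2$-fold partitions of $\FF_q^{2s+1}$ for all even~$q$.

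\medskip\noindent
\emph{Keywords:} multispreads, additive codes, one-weight codes, vector space partitions, scattered subspaces.

\noindent\emph{MSC 2020:} 51E23, 94B05.
\end{abstract}

\section{Introduction}

Let $V$ be an $m$-dimensional vector space over $\FF_q$. A \emph{point} is a $1$-subspace, and $[k]=(q^k-1)/(q-1)$ is the number of points in a $k$-subspace. A multiset $S$ of subspaces of~$V$, none of dimension greater than~$t$, is a $\param{\lambda}{\mu}{t}{m}{q}$-\emph{multispread} \cite{Kro,KM} if
$$
\sum_{U\in S}\big(q^{t-\dim U}-1\big)=\lambda
\qquad\text{and}\qquad
\sum_{U\in S:\ v\in U}q^{t-\dim U}=\mu\quad\text{for all }v\in V\setminus\{0\}.
$$
The number $t$ is called the \emph{pseudodimension}. We always assume $t\ge2$, $\mu\ge1$, and $\lambda\ge0$. Krotov and Mogilnykh~\cite{KM} split the existence question into two parts, for fixed $q$, $t$, and~$m$.

\begin{problem}\label{pr:mu}
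Determine the values of $\mu$ that occur when $\lambda$ is unrestricted.
\end{problem}

\begin{problem}\label{pr:lambda}
For each of these values, find the least possible $\lambda$.
\end{problem}

The cases $m<t$, $t\mid m$, and $\mu<q$ are resolved in~\cite{KM}. In general, counting vectors gives the necessary condition
\begin{equation}\label{eq:mod}
\lambda\equiv-\mu(q^m-1)\pmod{q^t-1}.
\end{equation}
For $m>t$ and $\mu\ge q$, it is shown in~\cite{KM} that \eqref{eq:mod} is sufficient in three cases with arbitrary~$q$: $t=2$; $t=3$ and $m\equiv1\bmod3$; $t=4$ and $m\equiv2\bmod4$. With the help of computer search, the same paper completes the cases $t=3$, $q\in\{2,3\}$ and $t=4$, $q=2$. Krotov and Kurz~\cite{KK} later completed $t=3$, $q=4$ and obtained partial results for $t=3$, $q=5$. Optimal additive codes of sufficiently large distance were treated by Kurz~\cite{Kurz}. The difficulty in Problems~\ref{pr:mu} and~\ref{pr:lambda}, however, lies in the small values of~$\mu$.

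In this paper, neither $q$ nor $t$ is bounded, and no computation is used. The main result, Theorem~\ref{th:main}, states that \eqref{eq:mod} is sufficient for all $\mu\ge q$ whenever $m\ge4t$. For $t=3$, Theorem~\ref{th:t3} lowers the bound to $m\ge6$, so only $m=5$ is left. The analogous statement is false for every $m$ with $t<m\le2t-3$, because $\mu=q$ is then impossible. Theorem~\ref{th:mu} reaches this barrier for Problem~\ref{pr:mu}: it solves that problem for all $m\ge2t-2$, apart from one value of~$\mu$ in a bounded range of~$m$. Finally, Theorem~\ref{th:even} solves \cite[Problem~3]{KM} for all even~$q$. We do not solve Problem~\ref{pr:lambda} in the whole range $2t-2\le m<4t$; what remains is stated at the end.

Section~\ref{s:codes} translates the results into the language of codes. Section~\ref{s:ness} contains the necessary conditions, and Section~\ref{s:constr} the constructions. The four theorems are stated and proved in Section~\ref{s:param}.

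\section{Additive one-weight codes over non-prime fields}\label{s:codes}

An $\FF_q$-linear \emph{one-weight} $[n,m/t,w]_{q^t}$ \emph{code} is an $m$-dimensional $\FF_q$-subspace of $\FF_{q^t}^n$ whose nonzero words all have Hamming weight~$w$. For prime~$q$, these are the additive one-weight codes. By \cite[Theorem~1]{KM}, such a code exists if and only if there is a $\param{\lambda}{\mu}{t}{m}{q}$-multispread with
$$
w=q^{m-t}\mu,\qquad \lambda=n(q^t-1)-\mu(q^m-1).
$$
Theorems~\ref{th:main} and~\ref{th:t3}, together with Proposition~\ref{p:known}, therefore give the following.

\begin{corollary}
Assume that $m\ge4t$, or $m=3t+1$, or $t=3$ and $m\ge6$. An $\FF_q$-linear one-weight $[n,m/t,w]_{q^t}$ code exists if and only if
$$
w=q^{m-t}\mu\qquad\text{and}\qquad n\ge\frac{q^m-1}{q^t-1}\,\mu
$$
for a positive integer $\mu$, where $\mu\ge q$ unless $t$ divides~$m$.
\end{corollary}

If the length is free, Theorem~\ref{th:mu} and Proposition~\ref{p:t4m5} give more. The next statement covers all cases with $t\le5$, $t<m$, and $t\nmid m$, except $t=5$, $m\in\{6,7\}$.

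\begin{corollary}
Let $t\le5$, $m\ge2t-2$, and $t\nmid m$. The weights of the $\FF_q$-linear one-weight codes of size $q^m$ over $\FF_{q^t}$ are exactly the numbers $q^{m-t}\mu$ with integer $\mu\ge q$. For $t=4$ and $m=5$, they are the numbers $q\mu$ with integer $\mu\ge q^2$.
\end{corollary}

By \cite[Theorem~1]{Kro}, our results can also be read as statements about additive completely regular codes of covering radius~$1$.

\section{Necessary conditions}\label{s:ness}

We use two known facts. The second is a case of the duality of multifold partitions~\cite{EZ}.

\begin{proposition}[{\cite[Propositions~1 and~3]{KM}}]\label{p:known}
The parameters of every multispread satisfy~\eqref{eq:mod}. If $t\nmid m$, then $\mu\ge q$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~3]{KM}}]\label{p:dual}
Let $S$ consist of $n$ subspaces of $V$ of dimension at most~$t$. Then $S$ is a $\param{\lambda}{\mu}{t}{m}{q}$-multispread if and only if $\lambda+\mu(q^m-1)=n(q^t-1)$ and the orthogonal complements of its members cover each nonzero vector exactly $\nu=n-q^{m-t}\mu$ times.
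\end{proposition}

The next bound shows that some lower bound on $m$ is needed in our theorems.

\begin{proposition}\label{p:min}
Let $t<m<2t$ and $k=\lceil t-m/2\rceil$. Every $\param{\lambda}{\mu}{t}{m}{q}$-multispread has $\mu\ge q^k$. In particular, $\mu\ge q^2$ if $t<m\le2t-3$.
\end{proposition}

\begin{proof}
Suppose that $\mu<q^k$. Delete the zero subspaces, which changes only~$\lambda$. Every remaining member $U$ satisfies $q^{t-\dim U}\le\mu$, so $\dim U\ge t-k+1$. Put $s=m-t$ and $d=s+k-1$. The orthogonal complements have dimensions between $s\ge1$ and~$d$. Hence, in Proposition~\ref{p:dual}, we have $\nu\ge1$ and
$$
\nu(q^m-1)\le(\nu+q^s\mu)(q^d-1).
$$
It follows that $q^m-q^d\le q^s\mu(q^d-1)$. Since $2k\le2t-m+1$, we have $m\ge2d+1$, and so $q^m-q^d\ge q^{d+1}(q^d-1)$. Thus $\mu\ge q^{d+1-s}=q^k$, a contradiction.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Basic constructions}

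For a subspace $A$ of $V$, let $\chi_A$ be the characteristic function of $A\setminus\{0\}$. Let $\cT$ be the set of all finite sums of functions $\chi_T$ with $\dim T=t$, including the empty sum. The set $\cT$ is closed under addition. If
$$
\mu\chi_V-q(\chi_{U_1}+\dots+\chi_{U_b})\in\cT
$$
for some $(t-1)$-subspaces $U_1,\dots,U_b$, then these subspaces and the $t$-subspaces of the sum form a multispread with $\lambda=(q-1)b$. We say that it has \emph{type} $(\mu,b)$. Types add under unions.

For given $q$, $t$, and~$m$, call $\mu$ \emph{settled} if there is a multispread of type $(\mu,b)$ with $b<[t]$. In that case $\lambda=(q-1)b<q^t-1$ is the least solution of~\eqref{eq:mod}. Adjoining a zero subspace increases $\lambda$ by $q^t-1$. So, if $\mu$ is settled, a multispread exists for every $\lambda$ satisfying~\eqref{eq:mod}.

The next two lemmas collect standard tools. The partition by graphs goes back to \cite{Beu,Bu}. Parts (c) and~(d) of Lemma~\ref{l:basic} are the switching and the projection used in \cite[Lemmas~5 and~4(d)]{KM}.

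\begin{lemma}\label{l:graph}
If $1\le\dim A\le\dim K$, then there is a set $\cM(A,K)$ of linear maps $A\to K$, containing the zero map, such that $f\mapsto f(a)$ is a bijection from $\cM(A,K)$ to $K$ for every nonzero $a\in A$.
\end{lemma}

\begin{proof}
Identify $K$ with an extension field of $\FF_q$ and $A$ with a subspace of it. Take the maps $a\mapsto\alpha a$, $\alpha\in K$.
\end{proof}

\begin{lemma}\label{l:basic}
The following hold for subspaces of $V$.
\begin{itemize}
\item[\rm(a)] If $A\cap K=0$ and $\dim A=t\le\dim K$, then $\chi_{A+K}-\chi_K-\chi_A\in\cT$.
\item[\rm(b)] If $K\subseteq M$, $\dim K\ge t$, and $\dim M\equiv\dim K\bmod t$, then $\chi_M-\chi_K\in\cT$. In particular, $\chi_M\in\cT$ if $t$ divides $\dim M$.
\item[\rm(c)] If $U\subset W$ and $\dim W=\dim U+2$, then the characteristic functions of the $q+1$ subspaces strictly between $U$ and $W$ sum to $\chi_W+q\chi_U$. In particular, $\chi_W+q\chi_U\in\cT$ if $\dim U=t-1$.
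\item[\rm(d)] If $t$ divides $\dim M+1$, then $q\chi_M-q\chi_U\in\cT$ for some $(t-1)$-subspace $U$ of~$M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The graphs $\{a+f(a):a\in A\}$ of the nonzero maps $f\in\cM(A,K)$ partition $(A+K)\setminus(A\cup K)$.

(b) Apply (a) repeatedly.

(c) A vector of $W\setminus U$ lies in one of these subspaces, and a vector of $U$ lies in all of them.

(d) Write $M=M'/P$, where $P$ is a point. By~(b), $M'$ has a spread of $t$-subspaces. The member containing $P$ is mapped $q$-to-$1$ onto a $(t-1)$-subspace~$U$, and the other members are mapped injectively. Each nonzero vector of $M$ has $q$ preimages.
\end{proof}

By Lemma~\ref{l:basic}(b), a type that occurs in dimension $m\ge t$ also occurs in dimension $m+t$.

\begin{lemma}\label{l:minus1}
Let $m>t$ and $m\equiv-1\bmod t$. If the types $(q+j,\,[t]+1-j[t-1])$ occur for $j=1,\dots,q-1$, then every $\mu\ge q$ is settled.
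\end{lemma}

\begin{proof}
The type $(q,1)$ occurs by Lemma~\ref{l:basic}(d). The type $([t],0)$ also occurs: identify $V$ with $\FF_{q^m}$, fix a $t$-subspace~$T$, and take $\alpha T$ for one $\alpha$ from each point. Adding this type, we may assume that $q\le\mu<q+[t]$ and $\mu\ne[t]$. Write $\mu=aq+j$ with $a\ge1$ and $0\le j<q$. Since $[t]=q[t-1]+1$, we have $\mu\le q([t-1]+1)$.

If $j=0$, the union of $a$ multispreads of type $(q,1)$ has $b=a\le[t-1]+1<[t]$.

If $j\ge1$, then $a\le[t-1]$. Take $a-1$ multispreads of type $(q,1)$ and one of type $(q+j,[t]+1-j[t-1])$. Their union has $b=[t]+a-j[t-1]$. This is less than $[t]$ unless $j=1$ and $a=[t-1]$, which is the excluded case $\mu=[t]$.
\end{proof}

\subsection{Partitions with prescribed subspaces}\label{s:presc}

In this and the next subsection, $m\equiv r\bmod t$ with $1\le r\le t-1$, and either $m>4t$ or $m=3t+1$. Put $F=\FF_{q^t}$ and write
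$$
V=H\oplus F^2,\qquad H=K\oplus Z\oplus R,\qquad \dim K=t,\quad\dim Z=r.
$$
Then $\dim R$ is a multiple of $t$, and $R=0$ can hold only if $r=1$. Let $\cD$ be the Desarguesian spread of $F^2$, that is, the set of its $1$-dimensional $F$-subspaces. Then
\begin{equation}\label{eq:fibres}
\chi_V=\chi_H+\sum_{D\in\cD}(\chi_{H+D}-\chi_H).
\end{equation}
The following lemma partitions $V$ into $t$-subspaces and $[r]$ subspaces of dimension $t+1$. One member can be prescribed over each $D\in\cD$.

\begin{lemma}\label{l:layer}
Let $\cI\subseteq\cD$ and $|\cI|=[r]$. Let $p_D$, $D\in\cI$, be vectors of $K+Z$ whose images represent all $[r]$ points of $(K+Z)/K$, and put $W_D=D+\langle p_D\rangle$. For $D\notin\cI$, let $T_D$ be any complement of $H$ in $H+D$. Then
$$
\chi_V-\sum_{D\in\cI}\chi_{W_D}-\sum_{D\in\cD\setminus\cI}\chi_{T_D}\in\cT.
$$
\end{lemma}

\begin{proof}
For $D\in\cI$, put $K_D=K+\langle p_D\rangle$. The sets $K_D\setminus K$ partition $(K+Z)\setminus K$. So \eqref{eq:fibres} becomes
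$$
\chi_V=\chi_K+(\chi_H-\chi_{K+Z})+\sum_{D\notin\cI}(\chi_{H+D}-\chi_H)
+\sum_{D\in\cI}(\chi_{H+D}-\chi_H+\chi_{K_D}-\chi_K).
$$
The first two terms are in $\cT$, the second by Lemma~\ref{l:basic}(b). For $D\notin\cI$, we have $\chi_{H+D}-\chi_H-\chi_{T_D}\in\cT$ by Lemma~\ref{l:basic}(a). It remains to show that
\begin{equation}\label{eq:gate}
\chi_{H+D}-\chi_H+\chi_{K_D}-\chi_K-\chi_{W_D}\in\cT\qquad\text{for }D\in\cI.
\end{equation}

Put $L=K_D\oplus D$ and write $H=K_D\oplus C$. The dimension of $C$ is $\dim R+r-1$, which is either $0$ or at least~$t$. The set
$$
(H+D)\setminus(H\cup L)=\{d+k+c:\ d\in D\setminus\{0\},\ k\in K_D,\ c\in C\setminus\{0\}\}
$$
is empty if $C=0$. Otherwise it is partitioned by the graphs of the maps $f+g$, where $f\in\cM(D,K_D)$ and $g\in\cM(D,C)\setminus\{0\}$. Since $H\cap L=K_D$, this gives
$$
\chi_{H+D}-\chi_H-\chi_L+\chi_{K_D}\in\cT.
$$
We also have $L=K\oplus W_D$ with $\dim K=t<\dim W_D$. Lemma~\ref{l:basic}(a), with $K$ in the role of the $t$-subspace, gives $\chi_L-\chi_{W_D}-\chi_K\in\cT$. The sum of the last two relations is~\eqref{eq:gate}.
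\end{proof}

\subsection{Switching constructions}\label{s:switch}

Let $\Pi$ be a set of $[t]$ nonzero elements of $F$, one from each point. Fix a nonzero $\FF_q$-linear map $\ell\colon F\to\FF_q$. For $x\in\Pi$, put
$$
D_x=\{a(x,x^q):\ a\in F\},\qquad U_x=\{a(x,x^q):\ a\in F,\ \ell(a)=0\}.
$$
The subspaces $D_x=F(1,x^{q-1})$ are distinct members of $\cD$, and $U_x$ is a $(t-1)$-subspace of~$D_x$.

The first lemma below produces multispreads with $\mu=q$ that contain many of the subspaces~$U_x$. It rests on the classical exchange of the two rulings of a Segre variety, as in Andr\'e's replacement of nets~\cite{And}. The second lemma removes any $[r]$ of the $U_x$ and increases $\mu$ by~$1$.

\begin{lemma}\label{l:create}
\begin{itemize}
\item[\rm(a)] There is a set $J\subset\Pi$ of size $[t]-q[r]$ such that $q\chi_V-q\sum_{x\in J}\chi_{U_x}\in\cT$.
\item[\rm(b)] If $r=t-1$, then $q\chi_V-q\chi_U-q\sum_{x\in\Pi}\chi_{U_x}\in\cT$ for some $(t-1)$-subspace~$U$.
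\end{itemize}
\end{lemma}

\begin{proof}
Choose an $\FF_q$-linear bijection $\iota\colon F\to K$ and an $\FF_q$-linear surjection $\zeta\colon F\to Z$. Then $\psi=\iota+\zeta$ is injective. For $x\in\Pi$, put $W_x=D_x+\langle\psi(x)\rangle$. The $q+1$ subspaces strictly between $U_x$ and $W_x$ are
$$
T_{x,\infty}=U_x+\langle\psi(x)\rangle,\qquad
T_{x,i}=\{a(x,x^q)+i\,\ell(a)\psi(x):\ a\in F\},\quad i\in\FF_q.
$$
For $i\in\FF_q$, the subspace $T_{x,i}$ is a complement of $H$ in $H+D_x$. Put $g_x=\chi_{W_x}-\chi_{T_{x,\infty}}$. By Lemma~\ref{l:basic}(c),
\begin{equation}\label{eq:pencil}
\sum_{i\in\FF_q}\chi_{T_{x,i}}=g_x+q\chi_{U_x}.
\end{equation}

We claim that
\begin{equation}\label{eq:segre}
\sum_{x\in\Pi}g_x\in\cT.
\end{equation}
Consider the $\FF_q$-bilinear map $B((a,c),x)=a(x,x^q)+c\,\psi(x)$ on $(F\times\FF_q)\times F$. For fixed $x\in\Pi$, it maps the pairs $(a,c)$ with $\ell(a)\ne0$ bijectively onto $W_x\setminus T_{x,\infty}$. For fixed $(a,c)$ with $\ell(a)=1$, it maps $F$ bijectively onto a $t$-subspace $S_{a,c}$. Given $v\ne0$, count the solutions of $B((a,c),x)=v$ with $\ell(a)\ne0$ and $x\ne0$, up to the scaling $((a,c),x)\mapsto((\gamma a,\gamma c),\gamma^{-1}x)$, $\gamma\in\FF_q^*$. Normalizing by $x\in\Pi$ or by $\ell(a)=1$, we obtain
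$$
\sum_{x\in\Pi}g_x(v)=\sum_{(a,c):\ \ell(a)=1}\chi_{S_{a,c}}(v).
$$
This proves~\eqref{eq:segre}.

(a) Each point of $Z$ is the image under $\zeta$ of $q^{t-r}\ge q$ points of~$F$. So there are pairwise disjoint sets $I_i\subset\Pi$, $i\in\FF_q$, of size $[r]$ such that $\zeta(I_i)$ represents all points of~$Z$ for each~$i$. Let $J=\Pi\setminus\bigcup_iI_i$. Apply Lemma~\ref{l:layer} with $\cI=\{D_x:x\in I_i\}$ and $p_{D_x}=\psi(x)$. Choose $T_{D_x}=T_{x,i}$ for $x\in J$ and the other $T_D$ arbitrarily. Adding the latter back, we get
$$
\chi_V-\sum_{x\in I_i}\chi_{W_x}-\sum_{x\in J}\chi_{T_{x,i}}\in\cT.
$$
Sum over $i\in\FF_q$ and use~\eqref{eq:pencil}:
$$
q\chi_V-\sum_{x\in\Pi\setminus J}(g_x+\chi_{T_{x,\infty}})-\sum_{x\in J}(g_x+q\chi_{U_x})\in\cT.
$$
Adding \eqref{eq:segre} and the functions $\chi_{T_{x,\infty}}$, $x\in\Pi\setminus J$, proves~(a).

(b) By \eqref{eq:fibres} and Lemma~\ref{l:basic}(a), we have $\chi_V-\chi_H-\sum_{x\in\Pi}\chi_{T_{x,i}}\in\cT$ for each $i\in\FF_q$. Sum over $i$, use~\eqref{eq:pencil}, and add~\eqref{eq:segre}. This gives $q\chi_V-q\chi_H-q\sum_{x\in\Pi}\chi_{U_x}\in\cT$. Now apply Lemma~\ref{l:basic}(d) to~$H$.
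\end{proof}

\begin{lemma}\label{l:remove}
For every $I\subset\Pi$ of size $[r]$, we have $\chi_V+q\sum_{x\in I}\chi_{U_x}\in\cT$.
\end{lemma}

\begin{proof}
Let $z_x$, $x\in I$, represent the points of $Z$, and put $W'_x=D_x+\langle z_x\rangle$. Lemma~\ref{l:layer} gives $\chi_V-\sum_{x\in I}\chi_{W'_x}\in\cT$. Lemma~\ref{l:basic}(c) gives $\chi_{W'_x}+q\chi_{U_x}\in\cT$ for each $x\in I$. Add these relations.
\end{proof}

\subsection{Multispreads from sections of a Desarguesian spread}\label{s:sect}

To reach smaller dimensions, we embed $V$ in a larger space. Assume that $m>t$ and $m\ge2t-2$. Put
$$
h=m-t+1,\qquad c=m-2t+2,\qquad E=\FF_{q^h},
$$
so that $h\ge2$ and $0\le c\le h-1$. Let $\mathcal E$ be the Desarguesian spread of $E^2$. For an $\FF_q$-subspace $X$ of $E^2$, let $L(X)$ be the set of members of $\mathcal E$ that meet $X$ nontrivially. The subspace $X$ is \emph{scattered}~\cite{BL} if all these intersections are points.

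Put $\omega(u,v)=u_1v_2-u_2v_1$, and let $\Tr$ be the trace from $E$ to $\FF_q$. Orthogonality in $E^2$ refers to the nondegenerate form $\Tr\,\omega(u,v)$. Part~(b) below extends \cite[Lemma~7(ii)]{KM}, which treats $t=4$, $m=6$.

\begin{lemma}\label{l:section}
Let $N$ be a $c$-subspace of $E^2$ and $V=N^\perp$, so that $\dim V=m$.
\begin{itemize}
\item[\rm(a)] For $D\in\mathcal E$, we have $\dim(D\cap V)=t-1+\dim(D\cap N)$.
\item[\rm(b)] If $X$ is a scattered $(h-1)$-subspace and $L(X)\cap L(N)=\emptyset$, then
$$
\chi_V+q\sum_{D\in L(X)}\chi_{D\cap V}\in\cT.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $D^\perp=D$, we have $D\cap V=(D+N)^\perp$. Its dimension is $h-c+\dim(D\cap N)$, and $h-c=t-1$.

(b) For $y\in E^*$, we have $L(yX)=L(X)$, and hence $yX\cap N=0$. So $T_y=(yX+N)^\perp$ is a subspace of $V$ of dimension $2h-(h-1)-c=t$.

Let $v\in V$ be nonzero. The map $x\mapsto\omega(x,v)$ on $X$ has kernel $X\cap Ev$, of dimension $e\in\{0,1\}$. We have $v\in T_y$ if and only if $\Tr(y\,\omega(x,v))=0$ for all $x\in X$. The solutions $y\in E$ form a subspace of dimension $h-(h-1-e)=1+e$. Let $y$ run through representatives of the points of~$E$. Then $v$ lies in $q+1$ of the subspaces $T_y$ if $Ev\in L(X)$, and in exactly one otherwise. Thus the function in~(b) equals $\sum_y\chi_{T_y}$.
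\end{proof}

A different section gives a switching for $t=3$. A \emph{regulus} is a set of $q+1$ subspaces that an isomorphism from their span onto $\FF_q^2\times\FF_q^2$ takes to
$$
\{(\sigma a,\tau a):\ a\in\FF_q^2\},\qquad(\sigma:\tau)\in\mathrm{PG}(1,q).
$$
Any two reguli in $V$ are equivalent under $\mathrm{GL}(V)$.

\begin{lemma}\label{l:regulus}
Let $t=3$ and $m=8$. For every regulus $\mathcal R$ in $V$, we have $\chi_V+q\sum_{U\in\mathcal R}\chi_U\in\cT$.
\end{lemma}

\begin{proof}
It suffices to treat one regulus. Let $A\subset\FF_{q^5}$ be the kernel of the trace to $\FF_q$, and let $V=A\times A$. Intersect $V$ with the Desarguesian spread of $\FF_{q^5}^2$. For $\alpha\notin\FF_q$, the hyperplanes $A$ and $\alpha^{-1}A$ are distinct. So $\FF_{q^5}(1,\alpha)$ meets $V$ in a $3$-subspace. The other $q+1$ intersections are the $4$-subspaces
$$
W_{\sigma:\tau}=\{(\sigma a,\tau a):\ a\in A\},\qquad(\sigma:\tau)\in\mathrm{PG}(1,q).
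$$
Hence $\chi_V-\sum\chi_{W_{\sigma:\tau}}\in\cT$. Restricting $a$ to a fixed $2$-subspace of $A$ gives a regulus with one member in each $W_{\sigma:\tau}$. Apply Lemma~\ref{l:basic}(c) to these $q+1$ pairs.
\end{proof}

\section{Characterization of infinite series of multispreads}\label{s:param}

\subsection{Arbitrary pseudodimension, $m\ge4t$}

\begin{theorem}\label{th:main}
Let $q$ be a prime power, $t\ge2$, and $\mu\ge q$. If $m\ge4t$ or $m=3t+1$, then a $\param{\lambda}{\mu}{t}{m}{q}$-multispread exists if and only if \eqref{eq:mod} holds.
\end{theorem}

\begin{proof}
We must show that $\mu$ is settled. If $t\mid m$, take a spread $\mu$ times. Otherwise we are in the setting of Sections~\ref{s:presc} and~\ref{s:switch}.

\emph{Case $r=t-1$.} Start from the multispread of type $(q,[t]+1)$ in Lemma~\ref{l:create}(b). For $1\le j\le q-1$, the set $\Pi$ contains $j$ disjoint subsets of size $[t-1]$. Add the relations of Lemma~\ref{l:remove} for these subsets. This gives the type $(q+j,[t]+1-j[t-1])$, and Lemma~\ref{l:minus1} applies.

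\emph{Case $r\le t-2$.} Here $[t]>q^2[r]$. Put
$$
\kappa=\big\lceil\mu[r]/[t]\big\rceil,\qquad a=\lfloor\mu/q\rfloor\ge1.
$$
Since $\mu<q(a+1)\le q^2a$, we have $\kappa\le a$, and so $\kappa q\le\mu$.

The union of $\kappa$ copies of the multispread in Lemma~\ref{l:create}(a) has type $(\kappa q,\kappa|J|)$. List its $(t-1)$-subspaces by running through $J$ a total of $\kappa$ times, always in the same order. Since $|J|=[t]-q[r]\ge[r]$, any $[r]$ consecutive entries are distinct. Moreover,
$$
(\mu-\kappa q)[r]\le\kappa[t]-\kappa q[r]=\kappa|J|.
$$
So the list contains $\mu-\kappa q$ disjoint blocks of $[r]$ consecutive entries. Add the relation of Lemma~\ref{l:remove} for each block. The result has type $(\mu,b)$ with
$$
b=\kappa|J|-(\mu-\kappa q)[r]=\kappa[t]-\mu[r]<[t].\qedhere
$$
\end{proof}

\subsection{Pseudodimension $t=3$}

\begin{theorem}\label{th:t3}
Let $q$ be a prime power, $m\ge6$, and $\mu\ge q$. A $\param{\lambda}{\mu}{3}{m}{q}$-multispread exists if and only if \eqref{eq:mod} holds.
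\end{theorem}

\begin{proof}
For $m\equiv0\bmod3$, use spreads. The case $m\equiv1\bmod3$, $m\ge4$, is \cite[Theorem~6]{KM}. For $m\equiv2\bmod3$, it is enough to settle every $\mu\ge q$ for $m=8$.

Choose subspaces $M\subset M'$ of dimensions $4$ and~$6$. Each of the $q+1$ intermediate $5$-subspaces $M_i$ satisfies $\chi_V-\chi_{M_i}\in\cT$ by Lemma~\ref{l:basic}(b). Sum these relations, use Lemma~\ref{l:basic}(c), and add $\chi_{M'}\in\cT$. We obtain
$$
(q+1)\chi_V-q\chi_M\in\cT.
$$
Identify $M$ with $\FF_{q^2}^2$ and split it into its Desarguesian spread. This gives a multispread of type $(q+1,q^2+1)$.

The spread contains $q-1$ disjoint reguli. Indeed, for $\gamma\in\FF_{q^2}^*$, an $\FF_q$-basis $e_1,e_2$ of $\{(u,\gamma u^q):u\in\FF_{q^2}\}$ is also an $\FF_{q^2}$-basis of~$M$. So the subspaces $\FF_{q^2}(\sigma e_1+\tau e_2)$, $(\sigma:\tau)\in\mathrm{PG}(1,q)$, form a regulus. They are the subspaces $\FF_{q^2}(1,\alpha)$ with $\alpha^{q+1}=\gamma^{q+1}$, and $\gamma^{q+1}$ takes $q-1$ values.

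Apply Lemma~\ref{l:regulus} to $j-1$ of these reguli, where $1\le j\le q-1$. The result has type $(q+j,b)$ with
$$
b=q^2+1-(j-1)(q+1)=[3]+1-j[2].
$$
Lemma~\ref{l:minus1} completes the proof.
\end{proof}

\subsection{The values of $\mu$ for $m\ge2t-2$}

By Proposition~\ref{p:min}, the lower bound on $m$ in the next theorem cannot be decreased within the range $m>t$. The exceptional range is empty for $t\le5$.

\begin{theorem}\label{th:mu}
Let $q$ be a prime power, $t\ge2$, $m\ge2t-2$, and $\mu\ge q$. A $\param{\lambda}{\mu}{t}{m}{q}$-multispread exists for some $\lambda$, except possibly when
$$
q\ge3,\qquad\mu=2q-1,\qquad\text{and}\qquad2t+2\le m\le3t-4.
$$
\end{theorem}

\begin{proof}
If $t\mid m$, use spreads. So we may assume $m>t$ and use the notation of Section~\ref{s:sect}. Let $E_0=\ker\Tr$. Choose $\gamma_1,\dots,\gamma_{q-1}\in E^*$ with distinct norms over $\FF_q$, and put
$$
X_i=\{(u,\gamma_iu^q):\ u\in E_0\}.
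$$
For $u\ne0$, the vector $(u,\gamma_iu^q)$ lies in $E(1,\gamma_iu^{q-1})$. The element $u^{q-1}$ has norm~$1$ and determines the point $\langle u\rangle$. Hence the $X_i$ are scattered $(h-1)$-subspaces, the sets $L(X_i)$ are pairwise disjoint, and none of them contains $D_0=E(1,0)$.

\emph{Step 1: $q\le\mu\le2q-2$.} Let $N$ be a $c$-subspace of $X_{q-1}$. By Lemma~\ref{l:section}(a), the subspaces $D\cap V$ have dimension $t$ for $D\in L(N)$ and dimension $t-1$ otherwise. They partition $V$, so
$$
q\chi_V-q\sum_{D\in\mathcal E\setminus L(N)}\chi_{D\cap V}\in\cT.
$$
This is a multispread with $\mu=q$. Adding the relations of Lemma~\ref{l:section}(b) for $X_1,\dots,X_j$ gives $\mu=q+j$ for each $j\le q-2$.

\emph{Step 2: $\mu=2q-1$ outside the exceptional range.} There are three cases.

Let $q=2$, and choose $\delta\in E$ with $\Tr\,\delta=1$. Take $\gamma_1=1$, and let $N$ be a $c$-subspace of the scattered subspace $\{(u,u^2+\delta u):u\in E_0\}$. The members $E(1,\alpha)$ of $L(X_1)$ have $\Tr\,\alpha=0$, while those of $L(N)$ have $\Tr\,\alpha=1$. So the argument of Step~1 applies with $j=1$.

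Let $m\le2t-1$ or $m\ge3t-3$. Take $N\subset D_0$. Then $D_0\subset V$, and $\dim(D\cap V)=t-1$ for all $D\ne D_0$. The dimension $h$ of $D_0$ is $t-1$, or $t$, or at least $2t-2$. In each case $D_0$ has a multispread with $\mu=q$ and members of dimensions $t$ and $t-1$; for $h>t$, this is Step~1. Together with the subspaces $D\cap V$, $D\ne D_0$, it forms a multispread of $V$ with $\mu=q$. Now Lemma~\ref{l:section}(b) can be applied to all of $X_1,\dots,X_{q-1}$.

Let $m=2t+1$. The multispread with $\mu=q$ from Step~1 has $q^{t+2}+1-[3]\ge q-1$ members of dimension $t-1$. Choose a $(t+1)$-subspace $W$ through such a member~$U$. Then
$$
\chi_V+q\chi_U=(\chi_V-\chi_W)+(\chi_W+q\chi_U)\in\cT
$$
by Lemma~\ref{l:basic}(b,c). Use this for $q-1$ of the members.

\emph{Step 3: $\mu\ge2q$.} By taking unions, we can increase $\mu$ by~$q$. This finishes the proof whenever $2q-1$ occurs. In the exceptional range, $q\ge3$, and $3q-1=(q+1)+(2q-2)$ occurs by Step~1. So all $\mu\ge2q$ occur there too.
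\end{proof}

For $t=4$, the only dimension $m>t$ not covered by Theorem~\ref{th:mu} is $m=5$.

\begin{proposition}\label{p:t4m5}
A $\param{\lambda}{\mu}{4}{5}{q}$-multispread exists for some $\lambda$ if and only if $\mu\ge q^2$.
\end{proposition}

\begin{proof}
Necessity is Proposition~\ref{p:min}. Conversely, project a spread of $3$-subspaces of $\FF_q^6$ as in Lemma~\ref{l:basic}(d). This gives one $2$-subspace and $q^3$ subspaces of dimension~$3$. For $t=4$, they form a multispread with $\mu=q^2$. By Lemma~\ref{l:basic}(c), replacing a $3$-subspace by the $q+1$ hyperplanes through it increases $\mu$ by~$1$. So all $\mu$ from $q^2$ to $q^2+q^3$ occur, and unions give the rest.
\end{proof}

\subsection{The case $m=2t-1$, $\mu=q+1$, $q$ even}

Problem~3 of~\cite{KM} asks whether the following partition exists for $s\ge2$. Solutions for small parameters were found by computer in \cite{KM,KK}. The first half of our construction is dual to a projected hyperoval, an object also used in~\cite{KK}.

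\begin{theorem}\label{th:even}
For every even $q$ and every $s\ge2$, there are $q^s+1$ subspaces of dimension $s+1$ and $q^{s+1}+1$ subspaces of dimension $s$ in $\FF_q^{2s+1}$ that together cover each nonzero vector exactly twice. Equivalently, there is a $\param{(q-1)(q^s+1)}{\,q+1}{s+1}{2s+1}{q}$-multispread consisting of $s$- and $(s+1)$-subspaces.
\end{theorem}

\begin{proof}
Let $G=\FF_{q^s}$ and work in $G\times G\times\FF_q$. Write $\Tr$ for the trace from $G$ to $\FF_q$ and $\tr$ for the trace from $\FF_q$ to $\FF_2$. For $z\ne0$, put $\varepsilon(x,y,z)=\tr\,\Tr(xy/z^2)$.

As the $(s+1)$-subspaces, take
$$
\{(0,y,z):\ y\in G,\ z\in\FF_q\}
\qquad\text{and}\qquad
\{(x,a^2x+az,z):\ x\in G,\ z\in\FF_q\},\quad a\in G.
$$
A nonzero vector with $z=0$ lies in exactly one of them. A vector with $z\ne0$ and $x=0$ lies in two, and it has $\varepsilon=0$. If $z\ne0$ and $x\ne0$, the equation $xa^2+za+y=0$ has two solutions when $\varepsilon=0$ and none when $\varepsilon=1$.

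Next, choose $\delta\in\FF_q$ with $\tr\,\delta=1$. The quadratic form
$$
Q(x,y,z,w)=\Tr(xy)+w^2+wz+\delta z^2
$$
on $G\times G\times\FF_q\times\FF_q$ is nondegenerate and elliptic. For even $q$, the nonzero singular vectors of such a form in dimension $2s+2$ can be partitioned into $q^{s+1}+1$ totally singular $s$-subspaces~\cite{Dye}. Delete the coordinate~$w$. This map is injective on each of these subspaces, because $Q(0,0,0,1)\ne0$. Take their images as the $s$-subspaces.

A nonzero vector $(x,y,z)$ lies in as many images as there are roots $w$ of $Q(x,y,z,w)=0$. If $z=0$, there is one root. If $z\ne0$, there are two roots when $\varepsilon=1$ and none when $\varepsilon=0$. So every nonzero vector is covered exactly twice by the two families together.

The equivalence follows from Proposition~\ref{p:dual} with $\nu=2$ and $n=q^{s+1}+q^s+2$.
\end{proof}

The results above leave the following question.

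\begin{problem}
Is \eqref{eq:mod} sufficient for all $\mu\ge q$ and all $m\ge2t-2$?
\end{problem}

By Theorem~\ref{th:main}, only $m<4t$ has to be considered. For $t=3$, only $m=5$ with $q\ge5$ remains. A positive answer would also remove the exception in Theorem~\ref{th:mu} and extend Theorem~\ref{th:even} to odd~$q$.

\end{document}
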